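\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Qv}{\mathcal{Q}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Electronic lifetimes in dynamically screened ballistic\\
quantum dots near a metallic gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the width that a distant Ohmic gate gives to the levels of a
ballistic two-dimensional dot of any smooth shape, with screening treated
dynamically in the semiclassical random phase approximation. To first order
in the coupling, the non-Fermi-liquid plateau known for unscreened dots
exists for every ratio of the screening length $\lambda$ to the dot size $L$.
In a well screened dot it is reached through steps at the plasmon energies,
and its height is proportional to $\sqrt{\lambda L}$. Below and between the
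steps, the growth of the width is fixed, with its coefficient, by the edge
singularity of the classical induced charge. The marginal Fermi liquid law is
the low-energy end of this result, and accounts for a fraction of order
$\lambda/L$ of the plateau. We also bound the width to all orders in the
coupling. The bounds do not involve the properties of the gate, and in a well
screened dot they lie far below the intrinsic width.
\end{abstract}
\maketitle

\section{Introduction.}

An electron placed above the Fermi level of a quantum dot can give its energy
to the other electrons of the dot \cite{SIA94,AGKL97} or to the conductors
around it. The first channel leads, up to a logarithm, to the quadratic energy
dependence of a Fermi liquid \cite{GQ82}. The second one is sensitive to the
geometry and, unlike the first, removes energy from the dot.

Guinea, Jalabert, and Sols \cite{GJS04} studied the second channel for a
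ballistic dot of size $L$ at a distance $z$ from an Ohmic gate. For $z\gg L$
the coupling is of the Caldeira-Leggett type \cite{CL81}, and they found two
anomalous laws for the width $\Gamma$ at excitation energy $E$. If the
screening length $\lambda$ is much larger than $L$, $\Gamma(E)$ has a plateau.
They judged this regime to be out of experimental reach. If $\lambda\ll L$, a
scaling argument based on the static Thomas-Fermi potential gives the marginal
Fermi liquid law $\Gamma\propto E$. Both laws were obtained to first order in
the coupling and up to numerical factors. Later work on gate-induced
broadening dealt with wires \cite{G04} and with a single level \cite{I06}. We
know of no refinement of the two laws themselves.

Screened matrix elements have been studied further in connection with
infrared absorption. Wilkinson and Mehlig \cite{WM00} showed that the static
potential, used in Refs.~\onlinecite{AW93,MR98}, is inadequate above the
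bounce frequency. Dynamical corrections to the low-frequency absorption were
then worked out for a disc \cite{W00} and for a strip \cite{SM01}.

Our aim is to follow $\Gamma(E)$ from the bounce frequency up to and beyond
the plasma resonances, for a dot of any smooth shape. We find that screening
does not remove the plateau. It moves its onset to the plasmon energy, where
the width jumps to a value $L/\lambda$ times larger than the linear law
predicts. We also determine the complete crossover from the linear law towards
this jump, and we show that the reaction of the dot on the gate limits
$\Gamma$ however strong the coupling is. The starting point is the random
phase approximation (RPA) in its semiclassical form. Apart from a few
estimates, which are identified as such, what follows from it is exact or
asymptotically exact.

The model is set up in Sec.~\ref{sec:model}. We establish the plateau for all
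$\lambda/L$ in Sec.~\ref{sec:plateau}. The limit $\lambda\ll L$ occupies
Secs.~\ref{sec:steps} and \ref{sec:edge}, and strong coupling is the subject
of Sec.~\ref{sec:strong}. Section~\ref{sec:disc} collects the results and
their consequences. Two appendices contain the error estimates.

\section{The model.}
\label{sec:model}

The dot is a connected region of area $A=L^2$, bounded by a smooth, hard,
specular wall. We set $\hbar=1$, work at zero temperature, and measure
$E\ll E_F$ from the Fermi energy. The Fermi velocity is $v$, the density of
states per unit area is $\nu=m^*/\pi$, and $\Delta=1/\nu A$. The charge of the
dot is fixed, so that all densities are neutral and potentials are defined up
to a constant. The Coulomb interaction is $V_0=G/\nu\lambda$, where $G$ has
the kernel $(2\pi|{\bf r}-{\bf r}'|)^{-1}$ and
$\lambda=\epsilon_0/2\pi e^2\nu$. The length $\lambda_{\rm TF}$ of
Ref.~\onlinecite{GJS04} equals $2\pi\lambda$. The letters $c$ and $C$ denote
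positive constants which may depend on the shape, but not on $\lambda/L$ or on
the coupling.

A distant Ohmic gate changes the retarded interaction to
\begin{equation}
V=V_0-\tfrac{i}{2}S_0\,\omega\;{\bf r}\cdot{\bf r}' .
\label{V}
\end{equation}
Without screening this gives the transition rates
$S_0(E_n-E_m)|{\bf r}_{mn}|^2$ of Ref.~\onlinecite{GJS04}, where
$S_0\propto z^{-d}$ is estimated for a gate of dimension $d$.

Let $\Pi(\omega)$ be the polarization operator of independent electrons, with
the sign chosen so that a potential $\phi$ induces the density $-\Pi\phi$. The
screened interaction is $W=\varepsilon^{-1}V$, with $\varepsilon=1+V\Pi$. The
RPA width of a level $n$ is the sum, over the empty levels $m$ below it, of
$-2\,\im W(E_n-E_m)$ evaluated on the transition density $\Psi_m^*\Psi_n$. The
same densities build up $\im\Pi(\omega)$, with a factor $\pi$ and with
$\omega/\Delta$ possible initial levels. The level average is therefore
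\begin{equation}
\Gamma_{\rm tot}(E)=-\frac{2\Delta}{\pi}\int_0^E\frac{d\omega}{\omega}\,
\Tr[\im\Pi\;\im W] .
\end{equation}
The identity
\begin{equation}
-\im W=W\,\im\Pi\,W^\dagger-\varepsilon^{-1}\,\im V\,\varepsilon^{-1\dagger}
\end{equation}
separates the processes in which the energy stays in the dot from those in
which it is absorbed by the gate. We call $\Gamma(E)$ the partial width due to
the last term.

We introduce the $2\times2$ polarizability of the isolated dot,
$\alpha_{ab}=\langle x_a,\Pi(1+V_0\Pi)^{-1}x_b\rangle$, and write
$\eta=S_0\omega/2$. If $\phi_a=(1+V_0\Pi)^{-1}x_a$, then
$\im\alpha_{ab}=\langle\phi_a,\im\Pi\,\phi_b\rangle$ and
$\varepsilon^{-1}x_b=\sum_a\phi_a[(1-i\eta\alpha)^{-1}]_{ab}$. Hence
\begin{eqnarray}
\Gamma(E)&=&\frac{\Delta}{2\pi}\int_0^E\frac{d\omega}{\omega}\,
{\cal T}(\omega),\label{landauer}\\
{\cal T}&=&4\eta\,\Tr\!\left[(1-i\eta\alpha)^{-1\dagger}\,\im\alpha\,
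(1-i\eta\alpha)^{-1}\right].\nonumber
\end{eqnarray}
The function ${\cal T}$ is the transmission familiar from near-field heat
transfer \cite{P99,WZL18}. To first order in $S_0$,
\begin{equation}
\Gamma^{(1)}(E)=\frac{S_0\Delta}{\pi}\int_0^E d\omega\,\Tr\im\alpha(\omega).
\label{first}
\end{equation}
Here the small imaginary part of $\omega$, which represents the average over
levels, is removed after the expansion. The Hermitian part of $1-i\eta\alpha$
is at least one, so that $\Gamma\le\Gamma^{(1)}$ at any coupling.

The semiclassical limit of the RPA is the linearized Vlasov equation. Let
$u({\bf r},{\bf n})$ be the energy displacement of the Fermi surface in the
direction ${\bf n}$. Let $P$ be the average over ${\bf n}$, so that the
induced density is $\nu Pu$, and let $X={\bf n}\cdot\nabla$, with specular
boundary conditions. In an external potential $Ue^{-i\omega t}$,
\begin{equation}
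\partial_tu+vX(Mu+Ue^{-i\omega t})=0,\quad M=1+\frac{GP}{\lambda}.
\label{vlasov}
\end{equation}
We use the product $\langle f,g\rangle=\int d^2r\,P(f^*g)$, with norm $\|f\|$,
on functions of zero mean. The billiard flow preserves phase space volume, so
$X$ is anti-self-adjoint. Then $\Lv=-iXM$ is self-adjoint for the energy
product $\langle f,Mg\rangle$, whose norm we write as $\|f\|_M$.

Let $\mu_U(dk)$ be the spectral measure of $\Lv$ in the state $M^{-1}U$. It is
even in $k$, because ${\bf n}\to-{\bf n}$ reverses $\Lv$. Solving
Eq.~(\ref{vlasov}), we find that the response $-\nu\langle U,u\rangle$ is
\begin{equation}
\alpha_U(\omega)=\nu\int\frac{v^2k^2\,\mu_U(dk)}{v^2k^2-(\omega+i0)^2}.
\label{alpha}
\end{equation}
With $\mu=\mu_x+\mu_y$, Eq.~(\ref{first}) becomes
\begin{equation}
\Gamma^{(1)}(E)=\frac{S_0v}{A}\int_0^{E/v}k\,\mu(dk).
\label{gmu}
\end{equation}

\section{Plateau at arbitrary screening.}
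\label{sec:plateau}

Equation~(\ref{gmu}) involves the first moment of $\mu$. It can be enclosed
by sum rules, as is customary for giant resonances \cite{BLM79}. Since
$i\Lv M^{-1}x=Xx=n_x$, we have
\begin{equation}
\int k^2\mu_x(dk)=A/2 .
\label{fsum}
\end{equation}
The total weight $\langle x,M^{-1}x\rangle$ is smaller than both $\|x\|^2$ and
$\lambda\langle x,G^{-1}x\rangle$, so that
\begin{equation}
\int\mu_x(dk)\le CL^4\frac{\lambda}{\lambda+L}.
\label{weight}
\end{equation}
By the Schwarz inequality, $\int|k|\mu_x$ is at most the geometric mean of
these two quantities.

For a lower bound we take $w=n_x\chi({\bf r}/L)$, where $\chi\ge0$ is a fixed
smooth function which vanishes near the wall. Two applications of the Schwarz
inequality in the spectral representation of $\Lv$ give
\begin{equation}
|\langle x,Xw\rangle|^2\le\|w\|\,\|Xw\|_M\int|k|\,\mu_x(dk).
\end{equation}
Here $|\langle x,Xw\rangle|=cL^2$, $\|w\|\le CL$, and
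$\|Xw\|_M^2\le C(1+L/\lambda)$. The limit $\Gamma_\infty$ of Eq.~(\ref{gmu})
at large $E$ thus satisfies
\begin{equation}
c\,\sqrt{\frac{\lambda}{\lambda+L}}\le\frac{\Gamma_\infty}{S_0vL}\le
C\,\sqrt{\frac{\lambda}{\lambda+L}}
\label{plateau}
\end{equation}
for every $\lambda/L$. Equation~(\ref{fsum}) also controls the approach to
the limit,
\begin{equation}
0\le\Gamma_\infty-\Gamma^{(1)}(E)\le S_0v^2/2E .
\end{equation}

For $\lambda\gg L$ we recover the plateau $\Gamma_\infty\sim S_0vL$ of
Ref.~\onlinecite{GJS04}, reached at $E\sim v/L$. For $\lambda\ll L$ {\it the
plateau survives}. Its height is of order $S_0v\sqrt{\lambda L}$, and it is
reached at $E\sim v/\sqrt{\lambda L}$. This energy is far below $E_F$ when
$k_F^2\lambda L\gg1$.

\section{Plasmon steps.}
\label{sec:steps}

We now resolve the onset of the plateau for $\lambda\ll L$. Let $N$ be the
inverse of $-\nabla^2$ with Neumann boundary conditions. The plasmons of an
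ideal Drude plate with the shape of the dot \cite{F86} solve
\begin{equation}
G\sigma_j=q_jN\sigma_j,\qquad
\langle\sigma_i,N\sigma_j\rangle=\delta_{ij}.
\label{modes}
\end{equation}
They form a complete set, with $0<q_1\le q_2\le\dots$, because
$G^{-1/2}NG^{-1/2}$ is positive and compact. Their frequencies and oscillator
strengths are
\begin{equation}
\omega_j=v\sqrt{\frac{q_j}{2\lambda}},\qquad
f_j=\frac1A\sum_a\langle x_a,\sigma_j\rangle^2 ,
\end{equation}
with $\sum_jf_j=2$. Accordingly, we define $q_\omega=2\lambda\omega^2/v^2$ and
$\Qv=2\lambda\Lv^2$.

The measure $k^2\mu_U$ belongs to the state $XU$, which is odd in ${\bf n}$.
For $t>0$, the variational form of $(\Qv+t)^{-1}$ reads
\begin{eqnarray}
\int\frac{k^2\mu_U(dk)}{2\lambda k^2+t}&=&\max_w\big\{
-2\langle U,\sigma\rangle-2\langle\sigma,G\sigma\rangle\nonumber\\
&&\quad-\,t\|w\|^2-2\lambda\|Xw\|^2\big\},
\label{var}
\end{eqnarray}
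where $w$ is real and odd, and $\sigma=PXw$. The functional increases as
$\lambda$ decreases. The limit $\lambda\to0$ is then a supremum, which
commutes with the maximum and simply removes the last term.

At fixed $\sigma$, the identity
$\langle\sigma,N\sigma\rangle=-\langle w,XN\sigma\rangle$ and the Schwarz
inequality give $\|w\|^2\ge2\langle\sigma,N\sigma\rangle$. Equality holds for
$w=-2XN\sigma$. This function is specular thanks to the Neumann condition, and
\begin{equation}
Xw=\sigma+\tau[\sigma],\quad
\tau[\sigma]=(\delta_{ab}-2n_an_b)\,\partial_a\partial_bN\sigma .
\label{tau}
\end{equation}
The term $\tau$ is the shear stress of the flow that builds up $\sigma$. It
contains only second angular harmonics, so that $PXw=\sigma$ as required.
Maximizing over $\sigma$ in the basis (\ref{modes}), we obtain
\begin{equation}
\lim_{\lambda\to0}\int\frac{k^2\mu_U(dk)}{2\lambda k^2+t}
=\frac12\sum_j\frac{\langle U,\sigma_j\rangle^2}{q_j+t}.
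\label{stieltjes}
\end{equation}

Convergence of these Stieltjes transforms implies that $k^2\mu_U$, as a
measure in the variable $q=2\lambda k^2$, tends to a sum of delta functions at
the $q_j$. Equation~(\ref{gmu}) requires the weight $q^{-1/2}$, which decays
at infinity but is singular at the origin. By Eq.~(\ref{weight}), the region
$q<\epsilon/L$ contributes at most $C\sqrt\epsilon\,S_0v\sqrt{\lambda L}$, so
the singularity is harmless. We conclude that
\begin{equation}
\Gamma^{(1)}(E)=\frac{S_0v^2}{4}\sum_{\omega_j<E}\frac{f_j}{\omega_j}
+o\big(S_0v\sqrt{\lambda L}\big)
\label{steps}
\end{equation}
as $\lambda/L\to0$ at any fixed $q_E\ne q_j$, including $q_E=\infty$. The
width is a {\it staircase}. Each step opens when the electron has enough
energy to reach the gate through one more plasmon. The steps depend on the
electrostatics of the shape alone, whether the classical motion is regular or
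chaotic.

For a disc of radius $R$ we can enclose the plateau without solving
Eq.~(\ref{modes}). Let $m_p=\sum_jf_jq_j^{-p}$. The classical induced charge
is
\begin{equation}
\sigma_0=G^{-1}x=\frac{4}{\pi}\frac{x}{\sqrt{R^2-r^2}},
\label{disc}
\end{equation}
which gives $m_1=2\langle x,\sigma_0\rangle/A=16R/3\pi$. Moreover,
$\sigma_0=-\nabla\cdot{\bf p}$ with
${\bf p}=(4/\pi)\sqrt{R^2-r^2}\,{\bf e}_x$, and $\nabla N\sigma_0$ is the
longitudinal part of ${\bf p}$. Hence
$m_2=2\langle\sigma_0,N\sigma_0\rangle/A\le2\|{\bf p}\|^2/A=16R^2/\pi^2$. The
H\"older inequalities $m_1^3/m_2\le m_{1/2}^2\le m_0m_1$ yield, for
$\lambda/R\to0$,
\begin{equation}
0.614\simeq\frac{4\sqrt2}{3\sqrt{3\pi}}\le
\frac{\Gamma_\infty}{S_0v\sqrt{\lambda R}}\le\frac{2}{\sqrt{3\pi}}\simeq0.651 .
\label{discplateau}
\end{equation}

\section{Edge regime.}
\label{sec:edge}

Below $\omega_1$ the sum in Eq.~(\ref{steps}) is empty, and the width is of
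higher order in $\lambda$. To find it, we note that
$\Lv^2M^{-1}N\sigma=-X^2N\sigma$. Equation~(\ref{tau}) can then be written as
\begin{equation}
\sigma+\tau[\sigma]=\lambda^{-1}\Qv M^{-1}N\sigma .
\label{id1}
\end{equation}
We define $\sigma_\lambda[U]=(\lambda+G)^{-1}U=M^{-1}U/\lambda$,
$R_\lambda=N(\lambda+G)^{-1}$, and $U'=(1-q_\omega R_\lambda)^{-1}U$.
Inserting $\sigma_\lambda[U']$ in Eq.~(\ref{id1}) gives the exact relation
\begin{equation}
M^{-1}U=-\lambda\,\tau\big[\sigma_\lambda[U']\big]
+(\Qv-q_\omega)M^{-1}R_\lambda U' .
\label{id2}
\end{equation}
The last term vanishes on the shell $v\Lv=\omega$. There the applied potential
acts only through the shear stress.

For $\lambda\to0$, $\sigma_\lambda[U']$ becomes the charge of the Drude plate
driven at frequency $\omega$. This charge is singular at the wall,
\begin{equation}
(G-q_\omega N)\,\sigma=U,\qquad\sigma\simeq K(s,\omega)\,\xi^{-1/2},
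\label{K}
\end{equation}
where $\xi$ is the distance to the wall and $s$ the arc length along it. Let
$\theta$ be the angle between ${\bf n}$ and the inward normal.
Appendix~\ref{app:edge} shows that, for $k\gg1/L$, only the layer
$\xi\sim1/k$ contributes to $\mu_U(dk)$. It also shows that in this layer
$\tau=\sigma\cos2\theta$, and that the evolution is the one at a straight
wall, with the density and the normal current frozen by the Coulomb force.

The remaining harmonics, $F=\sum_{m\ge2}F_m(\xi)\cos m\theta$, obey
$\partial_tF=-vYF$, where
\begin{equation}
(YF)_m=\tfrac12\,\partial_\xi(F_{m-1}+F_{m+1}),\qquad F_1\equiv0 .
\label{chain}
\end{equation}
Specular reflection is imposed by the continuation
$F_m(-\xi)=(-1)^mF_m(\xi)$. At wave number $p$, the operator $-iY$ describes a
semi-infinite chain with hopping $p/2$. The stress sits on its end site, whose
density of states is the semicircle $(2/\pi p)\sqrt{1-k^2/p^2}$. The unitary
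cosine transform of $\xi^{-1/2}$ is $p^{-1/2}$, and $\cos^22\theta$ averages
to $1/2$. Therefore
\begin{equation}
\frac{d\mu_U/dk}{\lambda^2\oint K^2ds}\simeq
\frac1\pi\int_k^\infty\frac{dp}{p^2}\sqrt{1-\frac{k^2}{p^2}}=\frac1{4k},
\label{density}
\end{equation}
on average over windows of $k$ of small but fixed relative width.

Let $K_a$ be the coefficient in Eq.~(\ref{K}) for $U=x_a$. From
Eq.~(\ref{gmu}) we arrive at
\begin{eqnarray}
\Gamma^{(1)}(E)&=&\frac{S_0\lambda^2}{4A}\int_0^E J(\omega)\,d\omega
+o(S_0\lambda^2E),\label{edge}\\
J(\omega)&=&\sum_a\oint K_a(s,\omega)^2\,ds .\nonumber
\end{eqnarray}
This holds for $EL/v\to\infty$, uniformly in $E/\omega_1$ up to any fixed
value smaller than one. The same integral gives the increase of
$\Gamma^{(1)}$ over any fixed closed interval of $q_\omega$ between two
consecutive plasmons.

For $v/L\ll E\ll\omega_1$ we may replace $J(\omega)$ by $J(0)$. This is the
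marginal Fermi liquid law, now with its coefficient. For the disc,
Eq.~(\ref{disc}) gives $J(0)=16R^2/\pi$ and
\begin{equation}
\Gamma^{(1)}(E)\simeq\frac{4}{\pi^2}\,S_0\lambda^2E .
\label{mfl}
\end{equation}
No shape has $J(0)=0$. If it did, $\sigma=G^{-1}x$ would be square integrable,
and would obey the virial identity
$\langle\sigma,{\bf r}\cdot\nabla G\sigma\rangle=
-\frac12\langle\sigma,G\sigma\rangle$. But $G\sigma=x$ makes the left side
equal to $+\langle\sigma,G\sigma\rangle$.

The static treatment corresponds to releasing an isotropic disturbance, with
no harmonic frozen. The semicircle is then replaced by the arcsine law, and
the result is $1/2k$ instead of $1/4k$. Static screening thus overestimates
the slope by exactly a factor of two, for every shape. As a check, a strip of
width $a$ has $K^2=a/4$ on each side, and Eq.~(\ref{density}) gives
$\im\alpha=\pi\nu\lambda^2a/8$ per unit length. This is the value found by
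Santer and Mehlig, who tested it against numerical RPA calculations
\cite{SM01}.

At higher energies $J$ is no longer constant. Close to an isolated mode with
edge coefficient $K_j$,
\begin{equation}
J(\omega)\simeq\frac{Af_j}{(q_j-q_\omega)^2}\oint K_j^2\,ds ,
\end{equation}
so the linear law turns into a growth as $(\omega_j-E)^{-1}$ ahead of the
step. Reading this as the tail of a Lorentzian gives an estimate of the width
of the step,
$\gamma_j\approx(\pi\lambda\omega_j/4q_j)\oint K_j^2ds\sim\omega_j\lambda/L$.
We have not derived the line shape on that fine scale.

\section{Arbitrary coupling.}
\label{sec:strong}

We return to Eq.~(\ref{landauer}). The transmission can be written as
${\cal T}=\Tr(1-{\cal S}^\dagger{\cal S})$, with
${\cal S}=(1+i\eta\alpha)(1-i\eta\alpha)^{-1}$. By Schur's inequality,
$\Tr{\cal S}^\dagger{\cal S}$ is at least the sum of the squared moduli of the
eigenvalues of ${\cal S}$. The eigenvalues $\alpha_i$ of $\alpha$ lie in the
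upper half plane, so that
\begin{equation}
{\cal T}\le\sum_i\frac{4\eta\,\im\alpha_i}{1+\eta^2|\alpha_i|^2}
\le2\sum_i\frac{\im\alpha_i}{|\alpha_i|}\le2\vartheta ,
\label{phase}
\end{equation}
where $\vartheta=\sum_i\arg\alpha_i=\im\ln\det\alpha$. The coupling has
dropped out. By Eq.~(\ref{alpha}), $\ln\det\alpha$ is analytic in the upper
half plane of $\omega^2$, with imaginary part between $0$ and $2\pi$, and it
is real on the negative axis. It therefore obeys the dispersion relation
\cite{AD56}
\begin{equation}
\ln\frac{\det\alpha(0)}{\det\alpha(iy)}=\frac2\pi\int_0^\infty
\frac{d\omega}{\omega}\,\frac{y^2\,\vartheta(\omega)}{\omega^2+y^2}.
\label{disp}
\end{equation}
Taking $y=E$, we find
$\Gamma(E)\le\Delta\ln[\det\alpha(0)/\det\alpha(iE)]$.

To make this explicit, let $U$ be any linear potential, $\rho=M^{-1}U$, and
$w=-2XN\rho$. Then $\alpha_U(0)\le\nu\langle U,\rho\rangle$, while the Schwarz
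inequality gives
\begin{equation}
\alpha_U(iE)\ge\frac{\nu\,\langle U,Xw\rangle^2}{\|Xw\|_M^2+(E/v)^2\|w\|^2}.
\end{equation}
From Eq.~(\ref{tau}), $\langle U,Xw\rangle=\langle U,\rho\rangle$ and
$\|Xw\|_M^2=\langle U,\rho\rangle+\|\tau[\rho]\|^2$. We have
$\|\tau[\rho]\|^2\le b\|\rho\|^2\le b\langle U,\rho\rangle$, where $b$ depends
only on the shape. For a convex dot one can take $b=1/2$, because
$\|\tau[\rho]\|^2=\|\nabla\nabla N\rho\|^2-\frac12\|\rho\|^2$ and
$\|\nabla\nabla N\rho\|\le\|\rho\|$. Finally,
$\|w\|^2\le2\langle\rho,G\rho\rangle/q_1\le(v/\omega_1)^2\langle
U,\rho\rangle$. It follows that
\begin{equation}
\Gamma(E)\le2\Delta\,\ln\left(1+b+\frac{E^2}{\omega_1^2}\right)
\label{bound1}
\end{equation}
for all values of $S_0$, $\lambda$, and $E$.

Below the plasmon one can do better. We split Eq.~(\ref{alpha}) as
$\alpha=\alpha_<+\alpha_>$, according to whether $v|k|\le E$ or $v|k|>E$. For
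$0<\omega<E$ the matrix $\alpha_>(\omega)$ is real and not smaller than
$\alpha_>(0)$. Adding a real positive matrix to $\alpha$ lowers $\vartheta$,
since $\im\alpha^{-1}\le0$. Hence $\vartheta$ is bounded by the phase of
$\det[\alpha_>(0)+\alpha_<(\omega)]$. Equation~(\ref{disp}), applied to this
function with $y\to\infty$, gives
\begin{equation}
\Gamma(E)\le\frac\Delta2\,\ln\det\left[1+\alpha_>(0)^{-1}\alpha_<(0)\right].
\end{equation}
In the range of Eq.~(\ref{edge}), Eq.~(\ref{stieltjes}) implies
$\alpha_>(0)\ge c\nu\lambda L^3$, and Appendix~\ref{app:edge} gives
$\alpha_<(0)\le C\nu\lambda^2L^2\ln(EL/v)$. Thus, for any $S_0$,
\begin{equation}
\Gamma(E)\le C\,\Delta\,\frac\lambda L\,\ln\frac{EL}{v}.
\label{bound2}
\end{equation}

The following estimate indicates that the factor $\lambda/L$ cannot be
improved. For a disc with $E\ll\omega_1$, let us ignore the fine structure of
$\alpha$ and insert its smooth part, $\alpha_0(1+3i\lambda/4R)$ with
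$\alpha_0=8\nu\lambda R^3/3$, in Eq.~(\ref{landauer}). The result is
$\Gamma\approx(3\Delta\lambda/\pi R)\arctan(S_0\alpha_0E/2)$. It reduces to
Eq.~(\ref{mfl}) at weak coupling, and saturates at $3\Delta\lambda/2R$.

\section{Discussion.}
\label{sec:disc}

Our results for a well screened dot are gathered in Table~\ref{tab}. The
plateau and the marginal Fermi liquid, which Ref.~\onlinecite{GJS04} assigned
to different dots, are two energy ranges of the same dot, separated by its
plasmons.

\begin{table}
\begin{tabular}{||c|c|c||}
\hline\hline
Energy & First order in $S_0$ & Any $S_0$\\ \hline
$v/L\ll E\ll\omega_1$ & $S_0\lambda^2J(0)E/4A$ & Eq.~(\ref{bound2})\\ \hline
$E<\omega_1$ & crossover, Eq.~(\ref{edge}) & Eq.~(\ref{bound2})\\ \hline
$E\gtrsim\omega_1$ & steps, Eq.~(\ref{steps}) & Eq.~(\ref{bound1})\\ \hline
$E\gg\omega_1$ & plateau $\sim S_0v\sqrt{\lambda L}$ & Eq.~(\ref{bound1})\\
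\hline\hline
\end{tabular}
\caption{Width due to a distant gate for $\lambda\ll L$. The last column lists
upper bounds. Equations~(\ref{plateau}) and (\ref{bound1}) hold for every
$\lambda/L$.}
\label{tab}
\end{table}

The plateau no longer calls for extreme densities. A GaAs disc with
$R=250$~nm and $3\times10^{11}$ electrons per cm$^2$ has
$\lambda\approx5$~nm, $v/R\approx0.6$~meV, and $E_F\approx11$~meV. With
$q_1\approx1.1/R$ \cite{F86,ZRZ20}, the first step lies near $3$~meV.
Equation~(\ref{discplateau}) exceeds the linear law, extrapolated to that
energy, by a factor of about $2R/\lambda=100$. The first order formulas
require $\|\eta\alpha\|\ll1$. At a step this means that the damping of the
plasmon by the gate, of order $S_0\nu v^2A$, is small compared with its own
width. Otherwise they are upper bounds.

The intrinsic width of a two-dimensional Fermi liquid is of order
$E^2/E_F\sim\Delta(EL/v)^2$, up to a logarithmic enhancement \cite{GQ82}. We
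compare it with Eq.~(\ref{bound2}) for $E<\omega_1/2$, and with
Eq.~(\ref{bound1}) above that energy. For $E\gg v/L$ and $\lambda\ll L$,
\begin{equation}
\Gamma(E)\le C\,\frac{\lambda}{L}\,\frac{E^2}{E_F},
\end{equation}
whatever the resistivity or the dimension of the gate.
Reference~\onlinecite{GJS04} concluded, from the first order formula, that a
one-dimensional gate could outweigh the intrinsic decay in a screened dot. The
present bound excludes this for small $\lambda/L$. The intrinsic width adopted
there has an extra factor $(k_F\lambda_{\rm TF})^{-1}$, which does not affect
the conclusion at fixed density. The laws of Table~\ref{tab} should rather be
sought in the energy that leaves the dot, to which internal collisions do not
contribute. For instance, ${\cal T}\propto\omega$ in the linear range implies
a cooling power cubic in the temperature.

Equations~(\ref{steps}) and (\ref{edge}) extend to a planar Ohmic gate at any
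fixed $z/L$. The image charges add a smooth kernel to $G$, which remains
positive, and this preserves the properties (a) and (c) of
Appendix~\ref{app:edge}. The dissipative kernel is smooth as well. It can be
diagonalized as $-2\,\im V=\omega\sum_as_aU_a({\bf r})U_a({\bf r}')$, with
$\sum_as_a\|U_a\|_{3/2}^2<\infty$ in the Sobolev norm of order $3/2$. Our
estimates are uniform in that norm. It suffices then to use the new $G$, and
to replace $x_a$ by $U_a$ and $S_0\sum_a$ by $\sum_as_a$. The bounds of
Sec.~\ref{sec:strong}, in contrast, rely on the two channels of the dipole
limit.

We have assumed throughout that the wall is hard and specular and that the
gate remains Ohmic up to the energy $E$. Soft or rough walls, impurities, and
correlations beyond the RPA are not covered.

\appendix

\section{Reduction to a straight wall.}
\label{app:edge}

Here we justify Eqs.~(\ref{density}) and (\ref{edge}). We set $L=v=1$ and
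$h=1/E\to0$. We keep $q_E$ in a fixed compact subset of $[0,\infty)$ which
contains no $q_j$, and the constants may depend on this set. Note that
$\lambda/h=q_Eh/2\to0$. The Sobolev norm of order $\beta$ on the dot is
$\|f\|_\beta$, negative orders being defined by duality. We use three known
facts.

\noindent (a) For $|\beta|\le1/2$, the norms $\|G^{-\beta}f\|$ and
$\|f\|_\beta$ are equivalent. For $\beta=-1/2$ this is the Fourier
representation of $G$. Duality and interpolation give the other cases.

\noindent (b) For $|\beta|<1/2$, $N$ is bounded from $H^\beta$ to
$H^{\beta+2}$, so that $\tau$ is bounded on $H^\beta$. For $0\le\beta<1/2$,
$H^\beta$ interpolates between $L^2$ and $H^1_0$, and
$\|\xi^{-\beta}f\|\le C\|f\|_\beta$ \cite{LM72}.

\noindent (c) If $U\in H^{3/2}$, then
$G^{-1}U=K(s)\xi^{-1/2}\chi(\xi)+\sigma_{\rm r}$, where $\chi$ is a smooth
cutoff equal to one near the wall. The $H^{1/2}$ norm of $K$ on the wall and
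$\|\sigma_{\rm r}\|_{1/4}$ are bounded by $C\|U\|_{3/2}$ \cite{S87}.

{\it Layers.} We fix $\beta=1/16$. With a smooth partition of unity we write
$G^{-1}U=\sum_\ell\sigma^{(\ell)}$, where $\ell=2^jh\lesssim1$ and $j$ is an
integer of either sign. The term $\sigma^{(\ell)}$ is the part of
$K\xi^{-1/2}$ at $\xi\sim\ell$, minus its mean, and $\sigma_{\rm r}$ is
included in the term with the largest $\ell$. Scaling gives the upper sign in
\begin{equation}
\|\sigma^{(\ell)}\|_{\pm\beta}\le C\ell^{\mp\beta}\|U\|_{3/2},
\label{layers}
\end{equation}
and the last inequality of (b) gives the lower one. By (a), the same bounds
hold for $\sigma^{(\ell)}_\lambda=G(\lambda+G)^{-1}\sigma^{(\ell)}$, whose sum
is $\sigma_\lambda[U]$. Moreover,
\[
\|\sigma^{(\ell)}_\lambda-\sigma^{(\ell)}\|_{-\beta}\le
C\min(\ell^\beta,\lambda^{2\beta}\ell^{-\beta})\|U\|_{3/2}.
\]
Summing over $\ell$ and using (b), we find $\|R_\lambda-R_0\|\le
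C\lambda^\beta$ on $H^{3/2}$. The operator $R_0$ is compact there, with
eigenvalues $1/q_j$. Hence $(1-q_ER_\lambda)^{-1}$ is uniformly bounded, and
it approaches $(1-q_ER_0)^{-1}$ in norm.

{\it Uniform bounds.} Let $\Theta$ project on the window
$(1-\delta)E<\Lv\le(1+\delta)E$, with $\delta\le1/2$. We define
\[
B=\sup_\sigma\frac{\|\Theta\sigma\|_M}{\|\sigma\|},\qquad
D=\sup_U\frac{\|\Theta M^{-1}U\|_M}{\lambda\|U\|_{3/2}},
\]
where $\sigma$ and $U$ are independent of ${\bf n}$. Both are finite at fixed
$\lambda$.

Let $f$ contain only second harmonics, so that $Pf=PXf=0$. Then
$\|\Theta f\|_M\le\|f\|$, and $\|\Theta f\|_M\le2h\|Xf\|$ if $f\in H^1_0$. By
interpolation,
\begin{equation}
\|\Theta f\|_M\le Ch^\beta\|f\|_\beta .
\label{outer}
\end{equation}
Next let $\psi=\Theta\psi$, $\|\psi\|_M=1$, and $g=M\psi$. Duality gives
$\|Pg\|\le B$. Also $\|(1-P)g\|\le1$ and $\|Xg\|\le2/h$. The second harmonic
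$g_2$ of $g$ has $\|g_2\|\le1$ and, by Appendix~\ref{app:av},
$\|g_2\|_{1/8}\le C(1+B)h^{-1/8}$. Interpolating between these two bounds and
taking the supremum of $|\langle f,g\rangle|$ over $\psi$, we get
\begin{equation}
\|\Theta f\|_M\le C(1+B)^{1/2}h^{-\beta}\|f\|_{-\beta}.
\label{inner}
\end{equation}
Equations~(\ref{layers})--(\ref{inner}) imply
\begin{equation}
\frac{\|\Theta\tau[\sigma_\lambda^{(\ell)}]\|_M}{\|U\|_{3/2}}\le
C(1+B)^{1/2}\min\left(\frac\ell h,\frac h\ell\right)^{\beta},
\label{each}
\end{equation}
which is summable over $\ell$.

In the window $|\Qv-q_E|\le C\delta$. Equation~(\ref{id2}), with $\omega=E$,
then gives $D\le C(1+B)^{1/2}+C\delta D$. Equation~(\ref{id1}) gives
$B\le C(1+D)$. For small $\delta$, therefore, $B$ and $D$ are bounded
independently of $\lambda$, $h$, and $\delta$.

Two consequences follow. After projection and division by $\lambda$, the last
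term of Eq.~(\ref{id2}) has norm $O(\delta)$. In the first term, the layers
outside $h/\Lambda\le\ell\le\Lambda h$ contribute $O(\Lambda^{-\beta})$.

{\it The remaining layers.} Their sum is
$\sigma_h=h^{-1/2}K(s)f_\Lambda(\xi/h)$, up to a constant of order $h^{1/2}$.
Here $f_\Lambda(\zeta)$ is $\zeta^{-1/2}$, smoothly cut off near $1/\Lambda$
and $\Lambda$. We take $h\to0$ at fixed $\Lambda$, along a sequence on which
$q_E$ converges. Then $K$ converges to the coefficient in Eq.~(\ref{K}). The
map $K\mapsto\tau[\sigma_h]$ is bounded in $L^2$ uniformly in $h$, so by
approximation we may assume that $K$ is fixed and smooth.

The factor $G(\lambda+G)^{-1}$ changes $\sigma_h$ by $O[(\lambda/h)^\beta]$ in
$L^2$. Consider now $\varphi=-h^{3/2}K(s)\chi(\xi)Z(\xi/h)$, where
$Z''=f_\Lambda$ and $Z(0)=Z'(0)=0$. It satisfies the Neumann condition, and
its Hessian is $-\sigma_h\nabla\xi\otimes\nabla\xi+O(h^{1/2})$. Since $\tau$
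is bounded on $L^2$, it follows that
$\tau[\sigma_h]=\sigma_h\cos2\theta+O(h^{1/2})$.

It remains to follow this state in time. Let
$F(t)=e^{-tY}f_\Lambda\cos2\theta$, with $Y$ acting on $\zeta=\xi/h$. For
finite $t$ this function is smooth in $\zeta$ and $\theta$, has bounded
support, and is specular at $\zeta=0$. We write
$[F]=h^{-1/2}K(s)F(\xi/h,\theta)$, and define the state of the dot
\[
IF=M^{-1}[F-F_2/2].
\]
By (a), $\|IF-[F]\|_M^2\le C\lambda\|[F_2]\|_{1/2}^2=O(\lambda/h)$. If
$\kappa$ is the curvature of the wall,
\[
X=\cos\theta\,\partial_\xi+\frac{\sin\theta}{1-\kappa\xi}
(\partial_s+\kappa\,\partial_\theta).
\]
In $ih\Lv\,IF=hX[F-F_2/2]$, the first term of $X$ produces exactly $[YF]$,
because $-F_2/2$ cancels the harmonic $m=1$. The second term is $O(h)$ in
$L^2$. Its angular average vanishes, so it is also $O(h)$ in the energy norm.
Thus
\[
\|ih\Lv\,IF-IYF\|_M=O\big(h+\sqrt{\lambda/h}\big).
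\]
Integrating in time and using unitarity, we find
$\|e^{-ith\Lv}IF(0)-IF(t)\|_M\to0$ for every $t$.

The autocorrelation function of $\sigma_h\cos2\theta$ therefore converges to
that of the chain (\ref{chain}), and so does its spectral measure. In the
variable $y=hk>0$, the limit has the density
\[
\frac1\pi\oint K^2ds\int_y^\infty\frac{dp}{p}\,\hat f_\Lambda(p)^2
\sqrt{1-y^2/p^2},
\]
where $\hat f_\Lambda$ is the cosine transform. An integration by parts over
$\zeta>1/p$ shows that $|\hat f_\Lambda|\le Cp^{-1/2}$, and that
$\hat f_\Lambda\to p^{-1/2}$ as $\Lambda\to\infty$. Dominated convergence
leads to Eq.~(\ref{density}), in the precise form
\begin{equation}
\frac{\|\Theta M^{-1}U\|_M^2}{\lambda^2}=\frac14\ln\frac{1+\delta}{1-\delta}
\oint K^2ds+O(\delta^{3/2})+o(1).
\label{window}
\end{equation}
The term $o(1)$ is uniform in $q_E$, since the argument applies to every
convergent subsequence.

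{\it Sum over windows.} We cover $E_0<k\le E$ with such windows, $E_0$ being
large and fixed. The region $|k|\le E_0$ has a weight of at most
$C(E_0)\lambda^2$. This follows by repeating the bounds on $B$ and $D$ for
that region, with $h=1/E_0$ and with $q_\omega=0$ in Eq.~(\ref{id2}).
Equation~(\ref{outer}) is then replaced by $\|\Theta f\|_M\le\|f\|$ for the
finitely many layers with $\ell>h$. We multiply Eq.~(\ref{window}) by $k$ and
sum over the windows. Taking $E\to\infty$, $E_0\to\infty$, and $\delta\to0$,
in this order, gives Eq.~(\ref{edge}). The same sum without the factor $k$, at
fixed $\delta$, gives $\mu_U(|k|\le E)\le C\lambda^2\ln E$, which was used in
Eq.~(\ref{bound2}).

\section{Smoothness of angular averages.}
\label{app:av}

We need a form of velocity averaging \cite{GLPS88} which holds up to the wall.
Suppose that $\|g\|+h\|Xg\|\le1$, with $h\le1$. We show that any angular
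harmonic $g_m$ satisfies $\|g_m\|_{1/8}\le Ch^{-1/8}$.

Every point of the dot lies in a disc of fixed radius contained in the dot.
The directions in which the chord through that point is shorter than
$\ell\le h$ thus form a fraction of at most $C\ell$. By the Schwarz
inequality, the part of $g_m$ due to them has a squared norm of at most
$C\ell$.

Let $\tilde g$ equal $g$ on the other chords and zero elsewhere in the plane.
On each such chord,
\[
\sup|g|^2\le\ell^{-1}\!\int|g|^2+2\int|g|\,|Xg| .
\]
A shift by $a\,{\bf n}$, with $a<\ell$, crosses at most two chord ends.
Adding the jumps at the ends to the variation inside the chords, we find
\[
\|\tilde g({\bf r}+a{\bf n},{\bf n})-\tilde g({\bf r},{\bf n})\|^2\le Ca/\ell ,
\]
which is trivially true also for $a\ge\ell$. Averaging over $0<a<2/p_0$ shows
that the Fourier components of $\tilde g$ with $|{\bf p}\cdot{\bf n}|>p_0$
have a weight of at most $C/p_0\ell$.

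For $|{\bf p}|>p_1$, the directions with $|{\bf p}\cdot{\bf n}|\le p_0$ form a
fraction of at most $Cp_0/p_1$. Altogether,
\[
\int_{|{\bf p}|>p_1}|\hat g_m|^2\,d^2p\le
C\left(\ell+\frac1{p_0\ell}+\frac{p_0}{p_1}\right).
\]
For $p_1h\ge1$ we choose $\ell=h(p_1h)^{-1/3}$ and $p_0=(p_1/\ell)^{1/2}$. The
right side is then at most $C(p_1h)^{-1/3}$. Summing over $p_1=2^j/h$,
$j\ge0$, with the weight $p_1^{1/4}$ gives
$\|g_m\|_{1/8}^2\le Ch^{-1/4}$.

\end{document}
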